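# Singular limits of hydroelastic waves: a sharp stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ambrose proved that two-dimensional hydroelastic waves converge to a vortex sheet as the mass and bending modulus of the sheet vanish. They keep the surface tension positive and assume that an integral equation is uniformly solvable. We prove that this assumption always holds. We then give an explicit criterion under which the lifespan is uniform, and the solution is Lipschitz, in the mass, bending modulus, surface tension and density ratio, any of which may vanish. If the criterion is strictly violated, the uniform estimates fail. In particular we obtain the limit to pure gravity waves, with its exact threshold.

## 1. Introduction

### 1.1 The model

We use the model of [1]. The lower and upper fluids have densities $\rho_1,\rho_2\ge0$, normalized by $\rho_1+\rho_2=1$. Put $A=\rho_1-\rho_2$, $\nu=\rho_1\rho_2$, $\epsilon_1=1$ and $\epsilon_2=-1$. The sheet has mass $\rho_0$, surface tension $\tau$ and bending coefficient $\beta$ (which is $\sigma/2$ in [1]). The parameters are
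$$p=(\rho_2,\rho_0,\tau,\beta)\in\mathcal P=[0,1]\times[0,P_0]^3 .$$
The number $P_0$ and gravity $g\in\mathbb R$ are arbitrary and fixed.

Let $\operatorname{av}$ be the mean on $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\|\cdot\|_r$ the $H^r$ norm, and $H$ the Hilbert transform, with symbol $-i\operatorname{sgn}k$. A *state* is a pair $Y=(\theta,\gamma)$ of real functions on $\mathbb T$, the tangent angle and the vortex sheet strength. We require that $\operatorname{av}e^{i\theta}=1/\ell$ for some $\ell\geq 1$, and that the curve $z(\alpha)=\ell\int_0^\alpha e^{i\theta}$ satisfies
$$\operatorname{ca}(\theta):=\ell+\sup_{\alpha\ne\alpha'\in\mathbb R}\frac{|\alpha-\alpha'|}{|z(\alpha)-z(\alpha')|}<\infty .$$
The curve need not be a graph. Set
$$\partial=\ell^{-1}\partial_\alpha,\quad \kappa=\partial\theta,\quad m=\rho_0/\ell,\quad J=\gamma/\ell,\quad \Lambda=H\partial,\quad B=(1+m\Lambda)^{-1}.$$
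The fluid velocities at the interface are $u_j=W+\frac12\epsilon_jJe^{i\theta}=:(v_j+iU)e^{i\theta}$, where
$$\overline W(\alpha)=\frac1{4\pi i}\,\mathrm{PV}\!\int_{\mathbb T}\gamma(\alpha')\cot\frac{z(\alpha)-z(\alpha')}2\,d\alpha' .$$
The sheet moves with velocity $(V+iU)e^{i\theta}$, where
$$\partial V=\kappa U+\lambda,\qquad \lambda=-\operatorname{av}(\kappa U),\qquad \operatorname{av}V=0 .$$
Let $w_j=v_j-V$, $w=\rho_1w_1+\rho_2w_2$ and $D_j=\partial_t+w_j\partial$. The tangential and normal accelerations of the fluids and the normal acceleration of the sheet, including gravity, are
$$\pi_j=D_jv_j-UD_j\theta+g\sin\theta,\qquad a_j=D_jU+v_jD_j\theta+g\cos\theta,$$
$$a_0=U_t+V\theta_t+g\cos\theta .$$
The equations of motion are
$$\theta_t=\partial U+\kappa V,\tag{1}$$
$$\mathcal D_p:=\rho_1\pi_1-\rho_2\pi_2+\partial\big[ma_0-\tau\kappa+\beta(\partial^2\kappa+\tfrac12\kappa^3)\big]=0.\tag{2}$$
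The bracket is the pressure jump of [1], and (2) is the tangential Euler equation from which their $\gamma_t$ equation is obtained. Equation (1) preserves the constraint on $\theta$ and gives $\ell_t=\lambda\ell$.

### 1.2 Previous results

For fixed parameters, well-posedness without mass is due to Ambrose and Siegel [3]. See Wang and Yang [4] for three dimensions, and Wan and Yang [5] for low regularity with one fluid. Liu and Ambrose [2] included mass, assuming that the integral equation for $\gamma_t$ is solvable. They verified this in special cases, such as small mass.

To my knowledge, the best result on singular limits of (1)–(2) is [1]. For fixed $\tau>0$, and assuming uniform solvability, it gives a uniform lifespan, a difference estimate, and convergence as $(\rho_0,\beta)\to0$. The assumption is verified there if $\rho_0=0$, or if both $\rho_0$ and $|A|$ are small.

Without a sheet ($\rho_0=\beta=0$), Ambrose and Masmoudi [6] took the limit $\tau\to0$ for one fluid. Pusateri [7] and Lannes [8] treated $(\tau,\rho_2)\to0$, and [8] gives a nonlinear Kelvin–Helmholtz criterion. Loo and Alben [9] recently proved a zero-bending limit for a different, uniformly tensioned membrane equation.

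### 1.3 New results

Define $\mathfrak w(k)^2=1+\nu|k|+(\tau+\rho_0)k^2+\beta k^4$, and
$$\|f\|_{X^r}=\|\mathfrak w(D)f\|_r,\qquad \|f\|_{E^r}=\|f\|_r+\sqrt{\rho_0}\,\|f\|_{r+1/2}.$$
With $q=H\gamma_\alpha+A\gamma\theta_\alpha$, put
$$\mathcal N_n(Y)=\|\theta\|_{X^n}+\|\gamma\|_{n-1}+\|q\|_{E^{n-1/2}},\qquad \mathcal B^p_n(R)=\{Y:\mathcal N_n(Y)+\operatorname{ca}(\theta)\le R\}.$$
A bound in $H^{n+2}\times H^{n+1}$ bounds $\mathcal N_n$, and a bound on $\mathcal N_n$ bounds $\|Y\|_n$, uniformly in $p$. For fixed $\tau>0$, bounding $\mathcal N_n$ is equivalent to bounding the energy of [1] with $s=n+2$.

A *solution* is a path in some $\mathcal B_n^p(R)$ that is Lipschitz in time into $H^4\times H^4$ and satisfies (1)–(2).

By Lemma 6 below, (2) always determines $\gamma_t$. Hence $a=\rho_1a_1-\rho_2a_2$ is a function of $(Y,p)$. Writing $\tilde k=|k|/\ell$, define
$$\mathfrak s(\alpha,k)=a+\tau\tilde k^2+\beta\tilde k^4-\nu J^2\tilde k-\frac{m\,w^2\,\tilde k^2}{1+m\tilde k}.\tag{3}$$
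Call $(Y,p)$ **$M$-stable** if $\mathfrak s(\alpha,k)\ge M^{-1}\mathfrak w(k)^2$ for all $\alpha$ and all integers $|k|\ge M$.

In the following statements $n\ge n_0$ is an integer. The absolute constant $n_0$ is not optimized.

**Theorem 1 (uniform well-posedness).** For every $M\ge1$ there are $T,R>0$, independent of $p\in\mathcal P$, with the following property. If $Y_0\in\mathcal B_n^p(M)$ and $(Y_0,p)$ is $M$-stable, there is a unique solution $Y:[0,T]\to\mathcal B_n^p(R)$ with $Y(0)=Y_0$.

Moreover, if $Y':[0,T']\to\mathcal B_n^{p'}(R')$ is any solution with parameters $p'\in\mathcal P$ and $T'\le T$, then
$$\sup_{[0,T']}\|Y-Y'\|_{n-7}\le C(n,M,R')\big(\|Y_0-Y'(0)\|_{n-5}+|p-p'|\big).\tag{4}$$

**Theorem 2 (converse).** Let $Y_*=(\theta_*,\gamma_*)$ be a smooth state and let $p_N\in\mathcal P$. Suppose that, for some $c>0$, points $\alpha_N$ and integers $k_N\to\infty$, the symbol of $(Y_*,p_N)$ satisfies
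$$\mathfrak s(\alpha_N,k_N)\le-c\,\mathfrak w(k_N)^2 .$$
Then there are smooth $\gamma_N$, with $\|\gamma_N-\gamma_*\|_{E^{n+1/2}}\to0$, such that for every $R,T>0$ and all large $N$, no solution $[0,T]\to\mathcal B_n^{p_N}(R)$ starts at $(\theta_*,\gamma_N)$.

So the sign of $\liminf_{N,|k|\to\infty}\min_\alpha\mathfrak s/\mathfrak w^2$ decides whether uniform estimates hold near $Y_*$. Only the value zero is left open.

**Corollary 3.** Fix $\varepsilon>0$ and any state $Y_0\in H^{n+2}\times H^{n+1}$. For all $p\in\mathcal P$ with $\tau+\beta\ge\varepsilon$, the solutions $Y_p$ with datum $Y_0$ exist on a common interval, $\mathcal N_n(Y_p)$ is uniformly bounded, and
$$\sup_t\|Y_p-Y_{p'}\|_{n-7}\le C|p-p'|.$$

By interpolation, this contains the main theorem of [1], for every Atwood number and with no solvability assumption. It also gives the zero-bending limit at any fixed mass, and the zero-mass, zero-tension limit at fixed bending.

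**Corollary 4 (the gravity wave limit).** Let $g>0$, let $Y_0\in H^{n+2}\times H^{n+1}$ be a state, and let $p_N\to0$. Let $a_*,w_*$ be the values of $a,w$ at $(Y_0,0)$. Then $a_*>0$, and the following hold.

(a) There is $c_0(Y_0)>0$ such that, if $\rho_0+\rho_2^2\le c_0(\tau+\sqrt\beta)$ along the sequence, then for large $N$ the solutions exist on a common interval. They converge in $H^{n-7}$ to the pure gravity water wave at the rate $O(|p_N|)$.

(b) Suppose $\rho_2=0$, $\rho_0>0$ and $w_*\not\equiv0$, and put
$$\mathsf F(p)=\max_\alpha\frac{m\,w_*^2}{\tau+2\sqrt{a_*\beta}}\qquad(\mathsf F=\infty\text{ if }\tau=\beta=0).$$
If $\limsup\mathsf F(p_N)<1$, the conclusion of (a) holds. If $\liminf\mathsf F(p_N)>1$ and $Y_0$ is smooth, the conclusion of Theorem 2 holds.

For example, the scaling $\rho_0\sim h$, $\beta\sim h^3$, $\tau=0$ of a plate of thickness $h\to0$ lies on the unstable side of (b).

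The proofs use the angle–arclength formulation [10, 6] and good unknowns in the sense of Alinhac [11]. The criterion is inspired by Lannes's [8]. The proof of Theorem 2 is a wave packet argument of Lax–Mizohata type. The main new step is Proposition 7, a reduction whose remainders are uniform on all of $\mathcal P$.

## 2. The equation for $\gamma_t$ is always solvable

Uniformly in $p$,
$$\|f\|_{X^r}\asymp\|f\|_r+\sqrt\nu\|f\|_{r+1/2}+\sqrt{\tau+\rho_0}\|f\|_{r+1}+\sqrt\beta\|f\|_{r+2}.$$
We define $X^r(\mathbb T^2)$ by the same sum and write $X=X^0$. Apply Moser's product and composition estimates to each summand. They show that $X^r$ and $E^r$ are algebras for $r\ge1$ ($r\ge2$ on $\mathbb T^2$), stable under smooth functions, with uniform constants. Also $H^2\cdot X\subset X$.

In the Fourier expansion of $[H,h]f$, the frequency of $h$ is at least as large as the output frequency. Hence
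$$\|[H,h]f\|_{X^r}\lesssim\|h\|_{X^r}\|f\|_1\qquad(r\ge0).\tag{5}$$
For $b=1,2$ define
$$\mathcal Hf=\frac1{2\pi}\mathrm{PV}\!\int_{\mathbb T} f(\alpha')z_\alpha(\alpha')\cot\frac{z(\alpha)-z(\alpha')}2d\alpha',\qquad \mathcal L_b=e^{ib\theta}\mathcal He^{-ib\theta}-H .$$

**Lemma 5.** Let $r\ge3$. On the set $\|\theta\|_{X^r}+\operatorname{ca}(\theta)\le R$, the operator $\mathcal L_b:H^1\to X^r$ is a bounded Lipschitz function of $\theta\in X^r$, uniformly in $p$. The same holds with $H^r$ in place of $X^r$. It also holds for the time derivative $\dot{\mathcal L}_b:H^1\to H^r$, as a function of bounded $(\theta,\theta_t)\in H^r\times H^r$.

*Proof.* With $z'=z(\alpha')$, let
$$Q(\alpha,\alpha')=\frac{\sin\frac12(z-z')}{\sin\frac12(\alpha-\alpha')}=\frac{e^{iz}-e^{iz'}}{e^{i\alpha}-e^{i\alpha'}}\,e^{-\frac i2(z-\alpha)}e^{-\frac i2(z'-\alpha')}.$$
The divided difference sends $e^{ik\alpha}$ to a signed sum of $|k|$ characters of frequency $O(|k|)$, and these sums are mutually orthogonal. It therefore maps $H^{s+1/2}(\mathbb T)$ to $H^s(\mathbb T^2)$. So $Q\in X^r(\mathbb T^2)$ is a bounded Lipschitz function of $\theta$.

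The chord-arc bound gives $|Q|\ge c(R)$. Since $Q$ is symmetric and equals $\ell e^{i\theta}$ on the diagonal, $\log Q$ is single valued. Modulo constants, it too is bounded and Lipschitz in $X^r(\mathbb T^2)$. Now use (5) and
$$(\mathcal H-H)f=\frac1\pi\int\log Q\;f_\alpha(\alpha')\,d\alpha',\qquad \mathcal L_b=e^{ib\theta}\big((\mathcal H-H)e^{-ib\theta}+[H,e^{-ib\theta}]\big).$$
The $H^r$ statement is the case $p=0$. Differentiating these formulas in time gives the last assertion. ∎

The definition of $W$ gives
$$2\ell U=H\gamma+\operatorname{Re}\mathcal L_1\gamma,\qquad 2\ell v_j=\epsilon_j\gamma+\operatorname{Im}\mathcal L_1\gamma,\qquad \mathcal L_1\gamma=\frac1\pi\partial_\alpha\!\int\log Q\;\gamma(\alpha')\,d\alpha'.\tag{6}$$
In particular $U$ and $v_1+v_2$ have mean zero, so $\operatorname{av}V=0$ is the normalization of [1]. Define
$$\mathcal M\gamma=2\ell(\rho_1v_1-\rho_2v_2+m\partial U)=(1+m\Lambda)\gamma+\mathcal R\gamma,\qquad \mathcal R=A\operatorname{Im}\mathcal L_1+m\partial\operatorname{Re}\mathcal L_1 .$$
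By (1), $\pi_j=\ell^{-1}(\ell v_j)_t-\partial(\frac12U^2-\frac12v_j^2+v_jV)+g\sin\theta$. So (2) is equivalent to
$$\begin{aligned}\frac{(\mathcal M\gamma)_t}{2\ell}=\partial\Big[&\sum_j\epsilon_j\rho_j\big(\tfrac12U^2-\tfrac12v_j^2+v_jV\big)+\tau\kappa-\beta(\partial^2\kappa+\tfrac12\kappa^3)\\&-m(V\theta_t+g\cos\theta+\lambda U)\Big]-Ag\sin\theta .\end{aligned}\tag{7}$$
Thus $\operatorname{av}\gamma=\operatorname{av}\mathcal M\gamma$ is conserved, and $\mathcal M$ is the operator that multiplies $\gamma_t$. Its uniform invertibility on $L^2$ is the assumption of [1].

**Lemma 6.**

(i) If $r\ge0$ and $\|\theta\|_{r+4}+\operatorname{ca}(\theta)\le R$, then $\|\mathcal M^{-1}\|_{H^r\to H^r}\le C(r,R)$ for all $p\in\mathcal P$.

(ii) Let $r\ge3$. On the set $\|Y\|_{r+5}+\operatorname{ca}(\theta)\le R$, the quantities $\theta_t,\gamma_t,V_t,\pi_j,a_j,a_0$ determined by (1)–(2) are bounded Lipschitz functions of $(Y,p)\in (H^{r+5})^2\times\mathcal P$, with values in $H^r$.

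*Proof.* (i) By the kernel formula in (6), $\mathcal R:L^2\to H^{r+1}$ depends continuously on $(\theta,p)\in H^{r+3}\times\mathcal P$. The operator $B:H^{r+1}\to H^r$ is norm-continuous in $m/\ell$, including at $m=0$. Hence $B\mathcal M=I+B\mathcal R$ is a norm-continuous family of compact perturbations of the identity on $H^r$. The admissible $(\theta,p)$ form a compact subset of $H^{r+3}\times\mathcal P$. It therefore suffices to prove injectivity.

Suppose $\mathcal M\gamma=0$. Then $\gamma=-B\mathcal R\gamma\in H^2$ and $\operatorname{av}\gamma=0$. So the velocities decay at infinity and have periodic potentials $\Phi_j$, with $\partial\Phi_j=v_j$ on the interface. The equation says that $\rho_1\Phi_1-\rho_2\Phi_2+mU$ is constant. Multiply by $U$, which has mean zero, and apply Green's formula in one period $\Omega_j$ of each fluid:
$$\rho_1\int_{\Omega_1}|\nabla\Phi_1|^2+\rho_2\int_{\Omega_2}|\nabla\Phi_2|^2+\rho_0\int_{\mathbb T} U^2\,d\alpha=0 .$$
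Some $\rho_j$ is positive, so $U=0$. Green's formula then shows that both velocities vanish. Thus $\gamma=\ell(v_1-v_2)=0$.

(ii) By (7) and Lemma 5, $\mathcal M\gamma_t$ is a bounded Lipschitz function of $(Y,p)$ with values in $H^{r+1}$. The operator $\mathcal M:H^{r+1}\to H^r$ is Lipschitz in $(\theta,p)$. Apply (i) in $H^r$ and $H^{r+1}$, together with
$$\mathcal M^{-1}-\mathcal M'^{-1}=\mathcal M^{-1}(\mathcal M'-\mathcal M)\mathcal M'^{-1}.$$
This proves the claim for $\gamma_t$. The rest follows from (1), (6) and the definitions. ∎

## 3. A uniform quasilinear system

Let $\langle k\rangle=1+|k|$, $\mathfrak b(k)^2=\langle k\rangle/(1+\rho_0\langle k\rangle)$ and $\|f\|_Z=\|\mathfrak b(D)f\|_0$. Uniformly in $p$, we have $H^{r+2}\subset X^r\subset E^r$ and $H^{1/2}\subset Z\subset L^2$. For bounded $\ell$ we also have
$$\|Bf\|_{E^{1/2}}\asymp\|f\|_Z,\qquad \|m\partial f\|_Z\lesssim\sqrt{\rho_0}\|f\|_1\lesssim\|f\|_X.\tag{8}$$
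Put
$$d_n(Y,Y')=\|\theta-\theta'\|_{X^n}+\|\gamma-\gamma'\|_{n-1}+\|q-q'\|_{E^{n-1/2}}.$$

**Convention.** For a normed space $F$, the symbol $\mathcal O(F)$ denotes an $F$-valued function of the state that is *bounded and $d_n$-Lipschitz* on $\mathcal B_n^p(R)$, with constants depending only on $n$ and $R$. Bounded multilinear operations preserve this property. So do the multipliers below, since their $\ell$-derivatives obey the same bounds as the multipliers themselves.

Define
$$\eta=\partial^n\theta,\qquad \xi=\partial^nU+V\eta,\qquad \chi_j=\epsilon_j(\partial^nv_j-U\eta).$$
Our unknowns are
$$\phi=\eta-\kappa^2\partial^{n-2}\theta,\qquad \chi=\rho_1\chi_1+\rho_2\chi_2+m\partial\xi .$$
Note that $\eta-\phi=\mathcal O(X^2)$. Let $S$ be the symmetric operator
$$Sf=af-\tau\partial^2f+\beta\partial^4f-\nu J\Lambda(Jf)-mw\Lambda^2B(wf)+\tfrac52\beta\kappa\,\partial^2(\kappa f).$$

**Proposition 7.** Let $n\ge10$. Then $\phi=\mathcal O(X)$, $\chi=\mathcal O(Z)$, and
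$$(2\ell^2)^{-1}\partial^{n-1}q=BH\chi+m\Lambda B(w\phi)+\mathcal O(E^1).\tag{9}$$
Along any path in $\mathcal B_n^p(R)$ that is Lipschitz into $H^4\times H^4$ and satisfies (1),
$$\phi_t+\partial B(w\phi)-\Lambda B\chi=\mathcal O(X),\tag{10}$$
$$\chi_t+w\partial B\chi+S\phi=\partial^n\mathcal D_p+m\partial(V_t\eta)-a(\eta-\phi)+\mathcal O(Z).\tag{11}$$
Here $a$, $V_t$ and $\mathcal D_p$ are computed from the time derivatives of the path.

*Proof.* **Step 1: regularity.** From $H\gamma_\alpha=q-A\gamma\theta_\alpha$, (6) and Lemma 5, we obtain in turn
$$\gamma,U,V,v_j=\mathcal O(H^n),\qquad \sqrt{\rho_0}\,(\gamma,U,V,v_j)=\mathcal O(H^{n+1}),\tag{12}$$
$$U=\mathcal O(X^{n-2}),\qquad \kappa,V=\mathcal O(X^{n-1}).\tag{13}$$
Put
$$\delta_j=\partial v_j-\kappa U=\partial w_j+\lambda,\qquad \omega_j=\partial U+\kappa v_j=D_j\theta .$$
The function $\bar u_j=(v_j-iU)e^{-i\theta}$ extends holomorphically to fluid $j$, with limit $c_j=\frac12\epsilon_j\operatorname{av}\gamma$ at infinity. Its complex derivative has trace $(\delta_j-i\omega_j)e^{-2i\theta}$ and decays. Cauchy's formula gives
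$$(H+\mathcal L_1)(v_j-iU)=i\epsilon_j(v_j-iU-c_je^{i\theta}),\qquad (H+\mathcal L_2)(\delta_j-i\omega_j)=i\epsilon_j(\delta_j-i\omega_j).$$
Taking real and imaginary parts,
$$Hv_j-\epsilon_jU,\qquad H\delta_j-\epsilon_j\omega_j,\qquad \epsilon_j\delta_j+H\omega_j\qquad\text{are all }\mathcal O(X^n).\tag{14}$$
Hence $\omega_1+\omega_2=\Lambda J+\mathcal O(X^n)$, while $\omega_1-\omega_2=J\kappa$. Therefore
$$\omega:=\rho_1\omega_1+\rho_2\omega_2=q/(2\ell^2)+\mathcal O(X^n).\tag{15}$$
Since $\rho_j\omega_j=\rho_j\omega+\epsilon_j\nu J\kappa$, (14) and (15) yield
$$\rho_j\omega_j,\ \rho_j\delta_j=\mathcal O(H^{n-1/2}),\qquad \rho_jw_j=\mathcal O(H^{n+1/2}).\tag{16}$$

**Step 2: the relation between $\xi$ and $\chi$.** Apply $\partial^{n-1}$ to the last expression in (14). This gives
$$\chi_j+H(\xi+w_j\eta)=\mathcal O(X^1)+\sum_{l=0}^{n-2}\binom{n-1}l\Big(\partial^l\kappa\;\partial^{n-1-l}(\epsilon_jU-Hv_j)-[H,\partial^l\kappa]\partial^{n-1-l}v_j\Big).$$
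Each summand is $\mathcal O(X^1)$, by (14) and (5). Thus
$$\chi_j=-H(\xi+w_j\phi)+\mathcal O(X^1).\tag{17}$$
Since $-H^2=1-\operatorname{av}$, it follows that $H\chi=(1+m\Lambda)\xi+w\phi+\mathcal O(X^1)$. Equivalently,
$$\xi=B(H\chi-w\phi)+B\,\mathcal O(X^1).\tag{18}$$
Next, $\partial^{n-1}\omega=\xi+w\eta+[\partial^{n-1},V+w]\kappa$, and the commutator is $\mathcal O(E^1)$ by (12). Together with (15), (18) and $1-B=m\Lambda B$, this proves (9). Then (8), (9) and $\operatorname{av}\chi=-A\operatorname{av}(U\eta)$ give $\chi=\mathcal O(Z)$.

**Step 3: proof of (10).** We use $[\partial_t,\partial]=-\lambda\partial$, (13) and Leibniz's rule. Modulo $\mathcal O(X)$,
$$\eta_t\equiv\partial\xi+\kappa\,\partial^nV,\qquad \partial^nV\equiv\kappa\,\partial^{n-1}U,\qquad (\kappa^2\partial^{n-2}\theta)_t\equiv\kappa^2\partial^{n-1}U .$$
So $\phi_t=\partial\xi+\mathcal O(X)$, and (18) gives (10).

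**Step 4: the fluid terms in $\partial^n\mathcal D_p$.** Write $f\simeq h$ if $\rho_j(f-h)=\mathcal O(H^{1/2})$. We use (12), (16) and $H^1\cdot H^{1/2}\subset H^{1/2}$.

For $h=\theta$ or $h=v_j$,
$$\partial^nD_jh=D_j\partial^nh+n\delta_j\partial^nh+\sum_{l=2}^n\binom nl\partial^lw_j\,\partial^{n+1-l}h\simeq D_j\partial^nh+n\delta_j\partial^nh .$$
From $\partial^{n-1}\delta_j\simeq0$ and $\partial^{n-1}\omega_j\simeq0$ we get
$$\partial^nv_j\simeq U\eta,\qquad \partial^nU\simeq-v_j\eta,\qquad \partial^n(U\omega_j)\simeq U\partial^n\omega_j+\omega_j\partial^nU .$$
Consequently
$$\partial^n\pi_j\simeq D_j\partial^nv_j+n\delta_jU\eta-U(D_j\eta+n\delta_j\eta)+(v_j\omega_j+g\cos\theta)\eta=\epsilon_jD_j\chi_j+a_j\eta .$$
Summing over $j$,
$$\partial^n(\rho_1\pi_1-\rho_2\pi_2)=\sum_j\rho_j(\chi_j)_t+\sum_j\rho_jw_j\partial\chi_j+a\eta+\mathcal O(Z).\tag{19}$$
The second sum equals $w\partial(\chi-m\partial\xi)+\nu J\partial(\chi_1-\chi_2)$. Insert (17) and (18). The errors are $mw\partial B\,\mathcal O(X)$ and $\nu J\,\mathcal O(X)$. Both are $\mathcal O(H^{1/2})$, by (8) and the definition of $X$. Hence
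$$\sum_j\rho_jw_j\partial\chi_j=w\partial B\chi-mw\Lambda^2B(w\phi)-\nu J\Lambda(J\phi)+\mathcal O(Z).\tag{20}$$

**Step 5: the sheet terms.** Direct differentiation gives
$$\partial^na_0=\xi_t-V_t\eta+e_0,\qquad e_0=n\lambda\xi+[\partial^n,V]\theta_t+g\,\partial^n\cos\theta .$$
By (1) and (12), $\sqrt{\rho_0}\,e_0$ and $\sqrt{\rho_0}\,\xi$ are $\mathcal O(H^1)$. Since $(m\partial\xi)_t=m\partial\xi_t-2\lambda m\partial\xi$, (8) gives
$$m\partial^{n+1}a_0=(m\partial\xi)_t-m\partial(V_t\eta)+\mathcal O(Z).\tag{21}$$
Finally, we use $\sqrt\tau\,\theta=\mathcal O(H^{n+1})$ and $\sqrt\beta\,\theta=\mathcal O(H^{n+2})$. Modulo $\mathcal O(H^1)$,
$$\tau\partial^2\eta\equiv\tau\partial^2\phi,\qquad \beta\partial^4\eta\equiv\beta\partial^4\phi+\beta\kappa\partial^2(\kappa\phi),\qquad \tfrac12\beta\partial^{n+1}\kappa^3\equiv\tfrac32\beta\kappa\partial^2(\kappa\phi).$$
Combining these with (19)–(21) proves (11). ∎

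## 4. The linear estimate

We need an elementary calculus. The *weights* $\mu$ used below form a fixed finite list of products of powers of $\langle k\rangle$, $\mathfrak w$ and $\mathfrak b$. They satisfy $\mu(k)\le C\langle k-l\rangle^{r_1}\mu(l)$ uniformly in $p$, with $r_1$ absolute.

An operator $L$ has *order $\mu$* if $\|\mu'(D)Lf\|_0\lesssim\|(\mu'\mu)(D)f\|_0$ for the weights $\mu'$ in question. A *symbol of order $\mu$* is a function with
$$|P(k)|+\langle k\rangle|P(k+1)-P(k)|\lesssim\mu(k).$$
Summing the differences gives $|P(k)-P(l)|\lesssim\langle k-l\rangle^{r_1+2}\mu(l)/\langle l\rangle$. By Young's inequality on the Fourier side, there is an absolute integer $r_0\ge4$ such that:

> **(C)** If $f\in H^{r_0}$, multiplication by $f$ has order $1$, and $[P(D),f]$ has order $\mu/\langle k\rangle$.

Set $n_0=r_0+15$. The multiplier $\partial B$ has order $\langle k\rangle$, and every multiplier in $S$ has order $\mathfrak w^2$. The multipliers in $S$ that carry variable coefficients are $1$, $\nu\Lambda$, $m\Lambda^2B$ and $\beta\partial^2$. These also have order $\langle k\rangle\mathfrak w/\mathfrak b$, because $\mathfrak b^2\le\min(\langle k\rangle,1/\rho_0)$.

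Let $\Pi_K$ be a smooth Fourier cutoff, with values in $[0,1]$, equal to $1$ for $|k|\le K$ and to $0$ for $|k|\ge2K$.

**Lemma 8.** Suppose the coefficients $(\ell,a,w,J,\kappa)$ are bounded by $M_1$ in $H^{r_0}$, are $M_2$-Lipschitz in time into $H^{r_0}$, and satisfy the $M_1$-stability inequality. Let $\mathbf u=(\phi,\chi)$ be bounded and weakly continuous in $X\times Z$. Suppose it solves (10)–(11) with the right sides replaced by $F\in L^\infty(X\times Z)$. Then, in $X\times Z$,
$$\|\mathbf u(t)\|\le C(M_1)\,e^{C(M_1,M_2)t}\Big(\|\mathbf u(0)\|+\int_0^t\|F\|\Big).$$

*Proof.* By (C), $\mathfrak w^{-1}S\mathfrak w^{-1}=\sum_l f_lP_l(D)$ modulo order $\langle k\rangle^{-1}$. Here the $P_l$ have order $1$ and $\sum_l f_l(\alpha)P_l(k)=\mathfrak s/\mathfrak w^2$. The last term of $S$ is part of the error.

Take a partition of unity $\sum_i\zeta_i^2=1$ on whose supports the $f_l$ have sufficiently small oscillation. Commute the $\zeta_i$ using (C), freeze the $f_l$, and apply Plancherel's theorem. This gives
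$$(\mathfrak w^{-1}S\mathfrak w^{-1}h,h)\ge\tfrac3{4M_1}\|h\|_0^2-C\|h\|_{-1}\|h\|_0 .$$
By interpolation, for a large $C_0=C_0(M_1)$, the energy
$$\mathcal E=(S\phi,\phi)+(\Lambda B\chi,\chi)+C_0\big(\|\phi\|_{-3}^2+\|\chi\|_{-3}^2\big)$$
is equivalent to $\|\mathbf u\|^2$, with constants depending only on $M_1$.

Assume first that $\mathbf u$ is smooth in $\alpha$. In $\mathcal E'$ the two terms $\pm2(S\phi,\Lambda B\chi)$ cancel. Let $\mathcal Tf=\partial B(wf)$. The transport terms are
$$-\big(([S,\mathcal T]+[\partial B,w]S)\phi,\phi\big)-\big((\Lambda\circ w\circ\partial-\partial\circ w\circ\Lambda)B\chi,B\chi\big).$$
By (C), the two operators have orders $\mathfrak w^2$ and $\langle k\rangle$. So both terms are $O(\|\mathbf u\|^2)$.

The time derivatives of $S$ and $\Lambda B$ have orders $\mathfrak w^2$ and $\mathfrak b^2$. The equations give $\|\mathbf u_t\|_{-3}\lesssim\|\mathbf u\|+\|F\|$. Hence
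$$\mathcal E'\le C(M_1,M_2)\,\mathcal E+C(M_1)\,\mathcal E^{1/2}\|F\|,$$
which proves the estimate.

In general, apply this to $\Pi_K\mathbf u$. Uniformly in $K$, the commutators of $\Pi_K$ with the transport operators have order $1$, and $[\Pi_K,S]$ has order $\mathfrak w/\mathfrak b$. So the additional forcing is at most $C(M_1)\|\mathbf u\|$. Let $K\to\infty$ and use Gronwall's inequality. ∎

## 5. Proof of Theorem 1

### Step 1. Local existence when $\rho_0,\beta>0$

In this step constants may depend on $p$. We work with $Y\in H^{n+2}\times H^{n+1}$ and fix $\operatorname{av}\gamma$. Let $\vartheta=\theta-\operatorname{av}\theta$, with $\vartheta_t$ given by (1).

The mean-zero pair $(\vartheta,\vartheta_t)\in H^{n+2}\times H^n$ is a system of local coordinates without constraints. The state is recovered from it as follows.

* The formula $z_\alpha=e^{i\vartheta}/\operatorname{av}e^{i\vartheta}$ determines $\ell$, $\theta$ and $z_{\alpha t}$.
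* The velocity $(V+iU)e^{i\theta}$ is the unique primitive of $z_{\alpha t}$ for which $\operatorname{av}(V+iU)=0$.
* The first equation in (6) determines $\gamma$. Indeed, on mean-zero functions $H+\operatorname{Re}\mathcal L_1$ is Fredholm of index zero, and it is injective by Green's formula. Its inverse is bounded on $H^1$ by compactness, as in Lemma 6, and then on $H^{n+1}$ by Lemma 5.

Write $\equiv$ for equality modulo bounded continuous $H^n$-valued functions of the state. By (6) and Lemmas 5 and 6, $(\rho_1v_1-\rho_2v_2+HU)_t\equiv0$. So (7) gives
$$(-H+m\partial)U_t\equiv-\beta\partial^4\theta-mV\partial\theta_t .$$
Since $m>0$, the operator $\Lambda B$ is bounded and $B$ gains one derivative. Applying $\Lambda B$ yields
$$\partial U_t\equiv-\beta\Lambda^5B\theta-V\partial\theta_t .$$
In particular $U_t\in H^{n-1}$, and hence $V_t\in H^n$. Differentiating (1) now gives $\theta_{tt}\equiv\partial U_t+V\partial\theta_t$. In the new coordinates the system is therefore
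$$\vartheta_{tt}+\Omega^2\vartheta=G(\vartheta,\vartheta_t),\qquad \Omega=(\beta\Lambda^5B)^{1/2}.$$
The map $G:H^{n+2}\times H^n\to H^n$ is continuous, and it is bounded on bounded sets with bounded chord-arc constant. The same holds with $n-1$ in place of $n$. The symbol of $\Omega$ is $\asymp k^2$ and depends on time only through $\ell$.

Along Galerkin approximations, $\|\vartheta_t\|_n^2+\|\Omega\vartheta\|_n^2$ therefore has bounded derivative on such sets. Compactness gives a solution for a time depending only on $p$, the norm of the datum and its chord-arc constant. Duhamel's formula for $\Omega\vartheta+i\vartheta_t$, with the unitary propagator $\exp(-i\int\Omega\,dt)$, shows that $Y$ is continuous in $H^{n+2}\times H^{n+1}$. The solution continues as long as $\mathcal N_n+\operatorname{ca}$ stays bounded.

### Step 2. The uniform bound

Let the datum be as in the theorem, and suppose the solution of Step 1 lies in $\mathcal B_n^p(R)$ up to time $t$. By Lemma 6(ii), $Y$ is $C(R)$-Lipschitz in time into $H^{n-5}$. By the same lemma, the coefficients are $C(R)$-Lipschitz in time into $H^{n-10}$. They are initially bounded by $C(M)$.

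Each multiplier in (3) is $O(\mathfrak w^2)$. So for $t\le T(M,R)$ the coefficients remain bounded by $C(M)$, the solution is $2M$-stable, and $\operatorname{ca}\le2M$.

The right sides of (10)–(11) are bounded by $C(R)$, because $\mathcal D_p=0$. Initially $\|(\phi,\chi)\|_{X\times Z}\le C(M)$. After decreasing $T(M,R)$, Lemma 8 gives
$$\|(\phi,\chi)(t)\|_{X\times Z}\le C(M).$$

Now split $\theta$, $\gamma$ and $q$ using $\Pi_K$. The low frequencies contribute at most $M+C(R,K)t$ to $\mathcal N_n$. For the high frequencies use $\eta=\phi+\mathcal O(X^2)$, $\gamma=\mathcal O(H^n)$, (9) and (8). Each remainder has at least half a derivative to spare. Therefore
$$\mathcal N_n(Y(t))+\operatorname{ca}(\theta(t))\le C_*(M)+C(R)K^{-1/2}+C(R,K)\,t .$$
Choose $R=C_*(M)+3$. Then choose $K$, and finally $T$, so that the last two terms are each at most $1$. By continuity the solution exists and stays in $\mathcal B_n^p(R)$ on $[0,T]$. None of these choices depends on $p$.

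### Step 3. General parameters

Let $Y^K=(\Pi_K\theta_0-c_K,\Pi_K\gamma_0)$, where the constants $c_K\to0$ restore the constraint on $\theta$. Then $Y^K\to Y_0$ in $H^n$, and
$$q^K-\Pi_Kq_0=A\big((\Pi_K\gamma_0-\gamma_0)\,\Pi_K\partial_\alpha\theta_0-[\Pi_K,\gamma_0]\partial_\alpha\theta_0\big).$$
By the product estimate and Friedrichs' commutator lemma, the right side is bounded in $H^n\subset E^{n-1/2}$ by $C\|Y_0\|_n^2$.

Form $p_K$ by adding $\varepsilon_K>0$ to $\rho_0$ and to $\beta$, enlarging $P_0$ by one. Since $Y^K$ is smooth, we can let $\varepsilon_K\to0$ so fast that $Y^K\in\mathcal B_n^{p_K}(C(M))$ for large $K$. We have
$$\mathfrak w_{p_K}^2=\mathfrak w_p^2+\varepsilon_K(k^2+k^4),\qquad \varepsilon_Kk^2\le\sqrt{\varepsilon_K}\,\mathfrak w_{p_K}^2 .$$
With Lemma 6(ii), this gives
$$\mathfrak s_{(Y^K,p_K)}\ge\mathfrak s_{(Y_0,p)}+\varepsilon_K\tilde k^4-o(1)\,\mathfrak w_{p_K}^2 .$$
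So $(Y^K,p_K)$ is $C(M)$-stable for large $K$.

Steps 1 and 2 give solutions on a common interval, bounded in $H^n$ and equi-Lipschitz into $H^{n-5}$. A subsequence converges in $C([0,T];H^{n-1})$. The limit solves (1)–(2) by Lemma 6(ii). It obeys the bound on $\mathcal N_n$ by Fatou's lemma on the Fourier side.

### Step 4. The difference estimate

Apply Proposition 7 with index $n'=n-7$ and parameters $p$ to both $Y$ and $Y'$. Both paths are bounded in $H^n$, so they lie in some $\mathcal B^p_{n'}(C)$. Put $d=d_{n'}(Y,Y')$, and subtract the two systems (10)–(11), keeping the coefficients of $Y$ on the left. The forcing has three parts.

* The differences of the $\mathcal O$ terms are bounded by $Cd$.
* Along a fixed path, $\mathcal D_p$ is affine in $p$. Since $\mathcal D_{p'}(Y')=0$, Lemma 6(ii) gives $\|\mathcal D_p(Y')\|_{n'+1}\le C|p-p'|$.
* By Lemma 6(ii), the coefficients and $V_t$ differ by at most $C(d+|p-p'|)$ in $H^{r_0}$. These differences act on $\eta',\phi',\chi'$, which are bounded in $H^5$. The remaining differences in $m\partial(V_t\eta)-a(\eta-\phi)$ are bounded by $Cd$, using (8).

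Lemma 6(ii) also gives $\|Y_t-Y'_t\|_4\le C(d+|p-p'|)$. Let
$$\Delta=\|(\phi-\phi',\chi-\chi')\|_{X\times Z}+\|Y-Y'\|_4 .$$
By Lemma 8,
$$\Delta(t)\le C\Big(d(0)+|p-p'|+\int_0^td\Big).$$
The frequency splitting of Step 2, applied to differences, gives $d\le C_K\Delta+CK^{-1/2}d$. Fixing $K$ large, we get $d\le C\Delta$. Gronwall's inequality yields $d\le C(d(0)+|p-p'|)$.

Finally, $\|Y-Y'\|_{n'}\le Cd$ by (12), and $d(0)\le C\|Y_0-Y'(0)\|_{n'+2}$. This proves (4), and with it uniqueness. ∎

## 6. Proof of Theorem 2

Write $k=k_N$, $\delta=k^{-2/3}$ and $\Gamma=\mathfrak w(k)\mathfrak b(k)$. Then $\Gamma\gtrsim k^{1/2}$.

Fix a nonzero $\zeta\in C_c^\infty(-1,1)$, and let $\psi$ be $\sum_l\zeta(\delta l)e^{il\alpha}$, normalized in $L^2$. With $|\alpha|$ the distance to $0$ in $\mathbb T$, Plancherel's theorem gives
$$\big\||\alpha|\psi\big\|_0\lesssim\delta,\qquad \big\||\alpha|\psi'\big\|_0\lesssim1,\qquad \|\psi''\|_0\lesssim\delta^{-2}.$$

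**The data.** Put $e(0)=e^{ik\alpha}\psi(\alpha-\alpha_N)$. Let $\gamma_N=\gamma_*+\tilde\gamma$, where $\tilde\gamma$ is the mean-zero trigonometric polynomial with
$$(2\ell)^{-1}\mathfrak b(D)(1+m\Lambda)\partial^n\tilde\gamma=k^{-1/12}\operatorname{Re}e(0).\tag{22}$$
Then $\|\tilde\gamma\|_{E^{n+1/2}}\lesssim k^{-1/12}\to0$. By Lemma 6(ii), for large $N$ the new datum satisfies $\mathfrak s(\alpha_N,k)\le-\frac c2\mathfrak w(k)^2$.

Suppose that, along a subsequence, solutions with these data exist in $\mathcal B_n^{p_N}(R)$ on $[0,T]$. Their coefficients are uniformly bounded in $H^{r_0}$ and uniformly Lipschitz in time. By Proposition 7 and (C), the functions $\Phi=\mathfrak w(D)\phi$ and $\Psi=\mathfrak b(D)\chi$ are bounded in $L^2$ and satisfy
$$\begin{aligned}\Phi_t+\partial B(w\Phi)&=\mathfrak w\Lambda B\mathfrak b^{-1}\Psi+O_{L^2}(1),\\ \Psi_t+\partial B(w\Psi)&=-\mathfrak bS\mathfrak w^{-1}\Phi+O_{L^2}(1).\end{aligned}\tag{23}$$

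**A moving test function.** Write $\partial B=i\,\mathfrak t(D)$. For $l>0$ we have $|\mathfrak t(l)|\le l$, $|\mathfrak t'(l)|\le1$ and $|\mathfrak t''(l)|\lesssim1/l$. Define
$$\dot x=w(x,t)\,\mathfrak t'(k),\qquad \dot\Theta=w(x,t)\,\mathfrak t(k),\qquad x(0)=\alpha_N,\quad\Theta(0)=0,$$
and set $e(t)=e^{ik\alpha-i\Theta(t)}\psi(\alpha-x(t))$. Taylor expansion of $\mathfrak t$ at $k$ gives
$$\|e_t+w\partial Be\|_0\lesssim k\delta+1+k^{-1}\delta^{-2}\lesssim k^{1/3}\lesssim\Gamma k^{-1/6}.$$
The function $e$ has spectrum within $k^{2/3}$ of $k$, and is concentrated at scale $\delta$ around $x(t)=\alpha_N+O(t)$. Using (C) and freezing symbols and coefficients, we obtain in $L^2$
$$\mathfrak b^{-1}\Lambda B\mathfrak w\,e=\Gamma\big(b_1e+O(k^{-1/3}+t)\big),\qquad -\mathfrak w^{-1}S\mathfrak b\,e=\Gamma\big(b_2e+O(k^{-1/3}+t)\big).$$
Here
$$b_1=\frac{\tilde k}{(1+m\tilde k)\,\mathfrak b(k)^2},\qquad b_2=-\frac{\mathfrak s(\alpha_N,k)}{\mathfrak w(k)^2}$$
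are evaluated at $t=0$. Both lie between positive constants independent of $N$.

**The contradiction.** Let $y=\sqrt{b_2}\,(\Phi,e)+\sqrt{b_1}\,(\Psi,e)$. It is bounded on $[0,T]$, and pairing (23) with $e$ gives
$$\dot y=\Gamma\big(\sqrt{b_1b_2}\;y+O(k^{-1/6}+t)\big).$$
Integrating backward from $T$, we get for some $c'>0$
$$|y(0)|\lesssim e^{-c'\Gamma T}+k^{-1/6}+\Gamma^{-1}\lesssim k^{-1/6}.$$

On the other hand,
$$\chi=(2\ell)^{-1}\partial^n\mathcal M\gamma-AU\eta+m\partial(V\eta).$$
Since $Y_*$ is smooth, $\chi(0)-(2\ell)^{-1}(1+m\Lambda)\partial^n\tilde\gamma$ is bounded in $H^2$. Also $\phi(0)$ is a fixed smooth function. By (22),
$$y(0)=\tfrac12\sqrt{b_1}\,k^{-1/12}+O(k^{-1}).$$
For large $N$ this contradicts the previous bound. ∎

## 7. Proofs of the corollaries

In both corollaries $\mathcal N_n(Y_0)$ is bounded uniformly in $p$. It remains to examine the symbol (3).

**Proof of Corollary 3.** Lemma 6 bounds $a$ uniformly, and $m\tilde k^2/(1+m\tilde k)\le\tilde k$. So for $|k|\ge1$,
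$$\mathfrak s\ge\ell^{-4}(\tau k^2+\beta k^4)-C|k|,\qquad \varepsilon k^2\le\tau k^2+\beta k^4,\qquad \mathfrak w^2\le C_\varepsilon(\tau k^2+\beta k^4).$$
Hence $(Y_0,p)$ is $M$-stable with $M$ independent of $p$, and Theorem 1 applies. ∎

**Proof of Corollary 4.** The inequality $a_*>0$ is Wu's Taylor sign condition [12]. Indeed, at $p=0$ the pressure is periodic and superharmonic. It is constant on the interface because $\pi_1=0$, and it tends to $+\infty$ with depth. Hopf's lemma gives $a_*>0$.

By Lemma 6(ii), $a=a_*+O(|p|)$. Put
$$\mathfrak s_0=a_*+\tau\tilde k^2+\beta\tilde k^4\ \ge\ (\tau+2\sqrt{a_*\beta})\,\tilde k^2 .$$

(a) The hypothesis gives $(\rho_0+\nu^2)k^2\le Cc_0\mathfrak s_0$. Hence
$$\nu|k|\le\sqrt{c_0}+\nu^2k^2/\sqrt{c_0}\le C\sqrt{c_0}\,\mathfrak s_0 .$$
So $\mathfrak w^2\asymp\mathfrak s_0$ and $\mathfrak s\ge(1-C\sqrt{c_0}-o(1))\,\mathfrak s_0$. For small $c_0$, Theorem 1 applies uniformly to $p_N$ and to $p=0$, and (4) gives the rate.

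(b) Here $w=w_*$ and $\nu=0$. If $\mathsf F\le1-\varepsilon$, then $\mathfrak s\ge(\varepsilon-o(1))\,\mathfrak s_0$. Since $w_*\not\equiv0$, we also have $\rho_0\lesssim\tau+\sqrt\beta$, so $\mathfrak w^2\asymp\mathfrak s_0$. Theorem 1 applies as in (a).

Now suppose $\mathsf F\ge1+\varepsilon$. Let $\alpha_N$ attain the maximum in $\mathsf F$; if $\tau=\beta=0$, let it maximize $w_*^2$. The denominators at different points are comparable, so $w_*(\alpha_N)^2\gtrsim1$. At $\alpha_N$, the number $L=mw_*^2-\tau$ satisfies
$$L\asymp\rho_0,\qquad L\ge2(1+\varepsilon)\sqrt{a_*\beta}.$$
Let $k_N$ be the integer nearest to $\ell\sqrt{2a_*/L}$. Then $k_N\asymp\rho_0^{-1/2}\to\infty$, $m\tilde k_N\to0$ and $\mathfrak w(k_N)\asymp1$. Moreover,
$$\mathfrak s(\alpha_N,k_N)=a_*-L\tilde k_N^2+\beta\tilde k_N^4+o(1)\le-a_*\big(1-(1+\varepsilon)^{-2}\big)+o(1).$$
So Theorem 2 applies. ∎
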